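\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\providecommand{\Surj}{\mathsf{Surj}}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\Ex}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Classification aggregation: a sharp quantitative impossibility theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Each member of a society sorts $m$ objects into $n$ nonempty categories, and the society decides on each object separately. Filmus showed that if the outcome has an empty category with probability at most $\delta$, and the aggregation functions are $\epsilon$-far from constant, then the mechanism is $\epsilon$-close to a dictator. The dependence of $\delta$ on $\epsilon$ is of tower type when $m>n$. When $m=n$ it is quartic, and the votes must be uniformly distributed.

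We prove a sharp form of this theorem, for every full support distribution of votes and with no assumption on the aggregation functions. Either the mechanism is $O(\delta)$-close to a dictator, or every category $r$ satisfies $\prod_i \Pr[\text{object $i$ avoids $r$}]^{q_i} = O(\delta)$. We determine exactly which exponents $q_i$ make this true: they are the reverse hypercontractivity exponents of a single vote, restricted to $m-n+1$ objects.

It follows that the distance to a mechanism which never leaves a category empty is polynomial in $\delta$. Our exponent is optimal whenever the distribution treats the objects symmetrically, and the bound is linear for every distribution when $m=n$.

We also disprove a conjecture of Filmus, according to which a polynomial bound holds for all flexible predicates.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Arrow's theorem~\cite{Arrow} says that a society which ranks three or more candidates by deciding on each pair separately, and which respects unanimous opinions, must either follow a dictator or sometimes produce a cycle. Kalai~\cite{Kalai} and Mossel~\cite{Mossel12} showed that making cycles rare is no way out. Keller~\cite{Keller} found the correct rate for uniformly random votes: a mechanism which produces a cycle with probability $\delta$ is $O(\delta^{1/3})$-close to one which never does, and the exponent $1/3$ is best possible.

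We study the rate in classification aggregation, a problem going back to Kasher and Rubinstein~\cite{KR}. There are $m$ objects and $n$ categories. Each of $p$ voters submits an element of
\[
 \Surj_{m,n} = \{ y \in [n]^m : \{y_1,\dots,y_m\} = [n] \}.
\]
Given a profile $x = (x^{(1)},\dots,x^{(p)})$ of votes, let $x_i = (x^{(1)}_i,\dots,x^{(p)}_i)$ be the \emph{column} of opinions on object $i$. A \emph{mechanism} is a tuple $f$ of functions $f_1,\dots,f_m\colon [n]^p \to [n]$, and its outcome is $f(x) = (f_1(x_1),\dots,f_m(x_m))$. It is a \emph{dictator} if there are a voter $k$ and a permutation $\pi$ of $[n]$ such that $f_i(x_i) = \pi(x_i^{(k)})$ for all $i$. Maniquet and Mongin~\cite{MM} and Cailloux et al.~\cite{CHOS} proved that under mild axioms, only dictators always have a surjective outcome, unless $m=n=2$.

Now draw the votes independently from a distribution $\mu$ on $\Surj_{m,n}$, and put
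\[
 \err(f) = \Pr[f(x) \notin \Surj_{m,n}], \qquad d(f,g) = \Pr[f(x) \neq g(x)].
\]
We call $f$ \emph{$\delta$-surjective} if $\err(f) \le \delta$, and \emph{$\epsilon$-far from constant} if $\Pr[f_i \neq r] > \epsilon$ for all $i,r$. Filmus~\cite[Theorem 1.1]{Filmus} proved that for every small $\epsilon>0$ there is $\delta>0$, independent of $p$, such that a mechanism with both properties is $\epsilon$-close to a dictator. For $m>n$ his proof applies to every full support $\mu$, and gives a dependence of tower type. For $m=n$ it gives $\delta = \Theta(\epsilon^4)$, for uniform $\mu$ only.

We show that the true dependence is governed by an inequality about a single vote. Throughout,
\[
 \ell = m-n+1.
\]

\begin{definition}[Admissibility] \label{def:admissible}
A vector $(q_1,\dots,q_m)$ of positive reals is \emph{admissible} for $\mu$ if for every set $I$ of $\ell$ objects and all functions $u_i\colon [n] \to [0,\infty)$,
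\begin{equation} \label{eq:admissible}
 \Ex_{y \sim \mu}\Bigl[\prod_{i \in I} u_i(y_i)^{q_i}\Bigr] \ge \prod_{i \in I} \Bigl(\Ex_{y \sim \mu}[u_i(y_i)]\Bigr)^{q_i}.
\end{equation}
We write $q(\mu)$ for the least $q$ such that $(q,\dots,q)$ is admissible.
\end{definition}

By Jensen's inequality, admissible vectors satisfy $q_i \ge 1$, and for $m=n$ this is the only condition. The number $q(\mu)$ exists whenever $\mu$ has full support (Lemma~\ref{lem:finite}).

\begin{theorem}[Main] \label{thm:main}
Let $m \ge n \ge 2$ with $(m,n) \neq (2,2)$, and let $\mu$ be any full support distribution on $\Surj_{m,n}$.

If $(q_1,\dots,q_m)$ is admissible then there is a constant $C$ such that for all $p$ and $\delta$, every $\delta$-surjective mechanism $f$ satisfies at least one of the following:
\begin{enumerate}[(i)]
\item There is a dictator $g$ with $d(f,g) \le C\delta$.
\item For every category $r \in [n]$,
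\[
 \prod_{i=1}^m \Pr[f_i \neq r]^{q_i} \le C\delta.
\]
\end{enumerate}
Conversely, if $(q_1,\dots,q_m)$ is not admissible then no such constant exists.
\end{theorem}

To see where admissibility comes from, fix a set $I$ of $\ell$ objects and sets $A_i \subseteq [n]^p$ for $i \in I$. Let $f^A$ be the following mechanism. The $n-1$ objects outside $I$ are always sent to the categories $2,\dots,n$, one each. An object $i \in I$ is sent to category $2$ if $x_i \in A_i$, and to category $1$ otherwise. Then
\begin{equation} \label{eq:example}
 \err(f^A) = \Pr[x_i \in A_i \text{ for all } i \in I],
\end{equation}
and~\eqref{eq:admissible} is the reverse hypercontractive inequality that bounds this probability from below. Theorem~\ref{thm:main} says that away from dictators, these simple mechanisms are the extremal ones.

The theorem has the following consequences, in terms of distances.

\begin{corollary} \label{cor:distance}
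Let $m,n,\mu$ be as in Theorem~\ref{thm:main}, and let $q = q(\mu)$.
\begin{enumerate}[(a)]
\item Every $\delta$-surjective mechanism is $O(\delta^{1/(\ell q)})$-close to a mechanism whose outcome is always surjective.
\item The exponent $1/(\ell q)$ is optimal if $m=n$, or if $\mu$ is invariant under permuting the objects. For arbitrary $\mu$, no exponent larger than $1/\max(\ell,q)$ is possible.
\item Suppose that for every set $S$ of $\lfloor m/n \rfloor$ objects, some admissible vector has $\sum_{i \in S} q_i \le \kappa$; for example, $\kappa = \lfloor m/n \rfloor q$. There is $c>0$ such that if $f$ is $\epsilon$-far from constant and $\delta$-surjective with $\delta \le c\epsilon^\kappa$, then $f$ is $O(\delta)$-close to a dictator.
\end{enumerate}
\end{corollary}

Thus the theorem of Filmus holds with $\delta$ polynomial in $\epsilon$, for every full support distribution. When $m=n$ we have $\ell=q=1$, and all the bounds are linear.

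The case $(m,n)=(3,2)$ is Arrow's theorem for three candidates. For uniform $\mu$, Borell's inequality~\cite{Borell,MORSS} shows that a vector with $q_i \ge 1$ is admissible if $(1-1/q_i)(1-1/q_j) \ge 1/9$ for all $i \neq j$. This gives $\ell q = 3$ in (a) and any $\kappa > 9/8$ in (c), which are the two exponents found by Keller~\cite{Keller}. As far as we know, even in this case no polynomial bound was available for general $\mu$.

\subsection{Outline of proof}
\label{sec:intro-outline}

A \emph{predicate} is a set $P \subseteq \Sigma^m$, where $\Sigma$ is finite. Functions $f_1,\dots,f_m\colon \Sigma^p \to \Sigma$ form a \emph{polymorphism} of $P$ if $f(x) \in P$ for all $x \in P^p$. They form a \emph{$\delta$-approximate polymorphism} with respect to $\mu$ if this fails with probability at most $\delta$ when $x \sim \mu^p$. The only result about aggregation that we use is the description of the exact polymorphisms of $\Surj_{m,n}$. (The case $m=n$ is due to Falik and Friedgut~\cite{FF}.)

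\begin{theorem}[{Filmus~\cite[Theorem 1.14]{Filmus}}] \label{thm:exact}
Let $m \ge n \ge 2$ with $(m,n) \neq (2,2)$. Every polymorphism $f$ of $\Surj_{m,n}$ is a dictator or a \emph{certificate}, which means that for each $r \in [n]$, some $f_i$ is identically $r$.
\end{theorem}

We cannot apply reverse hypercontractivity to the event that a category is empty, since this event involves all $m$ columns, and $\mu$ does not have full support on $[n]^m$. Instead we fix the votes one at a time, and follow a potential function. There are three steps.

The first step shows that near a dictator, the distance is linear in the error. It follows that if a mechanism has small error and is far from all dictators, then it stays far from them when a vote is fixed. This allows induction on $p$.

The second step gives a polynomial bound with an unspecified exponent. For $m>n$, the potential is a large power of $\Pi = \prod_i \Pr[f_i \neq r]$. If some voter has a small \emph{relative} effect on every factor, then fixing this vote does not decrease the potential on average. If there is no such voter then there are only $O(\log(1/\Pi))$ voters, and the single bad profile supplied by Theorem~\ref{thm:exact} already has probability $\Pi^{O(1)}$.

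The third step sharpens the exponent. By the second step, at every stage of the induction there are $n-1$ objects which almost always avoid $r$. Admissibility handles the other $\ell$ objects. To pay for the correlation between the two groups, we replace each probability $a$ in the potential by $H(a)$, where $H(a) \asymp a$ is convex and has unbounded second derivative at $a=1$.

\subsection{Flexible predicates}
\label{sec:intro-flexible}

A predicate $P \subseteq \Sigma^m$ is \emph{flexible} if for each $i$, some element of $P$ stays in $P$ under every change of its $i$'th coordinate. Alekseev and Filmus~\cite{AF} proved that for a flexible predicate and a full support distribution, for every $\epsilon>0$ there is $\delta>0$ such that every $\delta$-approximate polymorphism is $\epsilon$-close to a polymorphism. This is the source of the tower in~\cite{Filmus}.

Filmus~\cite[Section 5]{Filmus} conjectured that the dependence in this general theorem can be made polynomial, which would give another route to a polynomial bound for $m>n$. We show that the conjecture is false.

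\begin{theorem}[No polynomial bound in general] \label{thm:flexible}
There is a flexible predicate $P \subseteq \Sigma^5$, with $|\Sigma| = 64$, such that the following holds for the uniform distribution on $P$. For every integer $w \ge 1$ there is a $2^{-2^w}$-approximate polymorphism $f$ of $P$ such that every polymorphism $g$ of $P$ satisfies
\[
 \max_i \Pr[f_i \neq g_i] \ge 2^{-12w}/12.
\]
Hence for this predicate, $\delta$ has to be as small as $\exp(-\Omega(\epsilon^{-1/12}))$.
\end{theorem}

\subsection{Related work}
\label{sec:related-work}

Reverse hypercontractivity is due to Borell~\cite{Borell}. Mossel et al.~\cite{MORSS} used it to bound probabilities such as~\eqref{eq:example}, and Mossel~\cite{Mossel12} brought it into social choice. Mossel, Oleszkiewicz and Sen~\cite{MOS} extended it to general finite spaces, and deduced a quantitative Arrow theorem for all full support distributions. H\k{a}z{\l}a, Holenstein and Mossel~\cite{HHM} and Mossel~\cite{Mossel17} studied related lower bounds for several columns without full support.

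Apart from~\cite{Filmus}, the work closest to ours is Keller's~\cite{Keller}. He also starts from a cruder theorem, and sharpens it near the constant mechanisms by playing forward and reverse hypercontractivity against each other. His argument rests on Kalai's Fourier formula for the probability of a cycle, whereas ours uses no Fourier analysis.

Several of our ingredients are standard. Induction on the coordinates is the usual way to tensorize hypercontractive inequalities, and tensor powers are the usual way to show that they are tight. Lemma~\ref{lem:expansion} goes back to Ahlswede and G\'acs~\cite{AG}. The count of voters in Lemma~\ref{lem:polynomial} is the entropy proof of Chang's inequality~\cite{IMR}. The construction behind Theorem~\ref{thm:flexible} is modeled on the chain of implications which Guruswami and Zhou~\cite{GZ} used to exhibit an exponential loss for almost satisfiable Horn formulas.

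\subsection*{Paper organization}
Section~\ref{sec:hypercontractivity} collects the analytic inequalities. Theorem~\ref{thm:main} and Corollary~\ref{cor:distance} are proved in Section~\ref{sec:classification}, and Theorem~\ref{thm:flexible} in Section~\ref{sec:flexible}. Section~\ref{sec:discussion} lists what remains open.

\section{Hypercontractivity}
\label{sec:hypercontractivity}

In this section and the next, $m,n,\mu$ are as in Theorem~\ref{thm:main}, $P = \Surj_{m,n}$, and $\alpha = \min_{y \in P} \mu(y)$. The letter $y$ denotes a vote, drawn from $\mu$ inside expectations. We write $\mu_i$ for the law of $y_i$ and also for its powers. Note that $\mu_i(a) \ge \alpha$ for all $a \in [n]$. Constants, including those implicit in $O(\cdot)$, depend only on $\mu$ and on the exponents $q_i$, and never on $p$.

Given a nonempty $I \subseteq [m]$, a \emph{normalized family} on $I$ consists of functions $u_i\colon [n] \to [0,\infty)$, for $i \in I$, with $\Ex[u_i(y_i)] = 1$. For such a family we put
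\[
 U(y) = \prod_{i \in I} u_i(y_i), \qquad \sigma = \max_{i,a} |u_i(a) - 1|.
\]
Since $\sigma \le 1/\alpha$, expanding the product gives
\begin{equation} \label{eq:expand}
 U(y) = 1 + \sum_{i \in I} (u_i(y_i) - 1) + O(\sigma^2).
\end{equation}

\begin{lemma} \label{lem:power}
For every $c>0$, the following holds for all large enough integers $K$. If a normalized family satisfies $\max_{y \in P} U(y) \ge 1 + c\sigma$ then $\Ex[U^K] \ge 1$.
\end{lemma}
\begin{proof}
Let $Z = U-1$. By~\eqref{eq:expand}, $\Ex[Z] \ge -C\sigma^2$ for some constant $C$. Since $Z \ge -1$, we have $(1+Z)^K \ge 1 + KZ + \binom{K}{2} \max(Z,0)^2$. Therefore
\[
 \Ex[U^K] \ge 1 - KC\sigma^2 + \binom{K}{2} \alpha c^2 \sigma^2,
\]
which is at least $1$ once $K-1 \ge 2C/(\alpha c^2)$.
\end{proof}

\begin{lemma} \label{lem:finite}
The number $q(\mu)$ exists.
\end{lemma}
\begin{proof}
The set of $q$ for which $(q,\dots,q)$ is admissible is a closed subset of $[1,\infty)$, so we only need to show that it is nonempty. By homogeneity, it suffices to check~\eqref{eq:admissible} for normalized families on sets $I$ of size $\ell$.

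Every assignment of categories to $I$ extends to an element of $P$, since $n-1$ objects remain. Hence $\max_P U = \prod_{i \in I} \max u_i$. Each factor is at least $1$. The function $u_i$ attaining $\sigma$ has $\max u_i \ge 1+\alpha\sigma$, because its mean is $1$. Now apply Lemma~\ref{lem:power}.
\end{proof}

For larger sets $I$, we get the same inequality as long as the fluctuations are small. Call a set $I \subseteq [m]$ \emph{basic} if $m>n$ and $I = [m]$, or if $m=n$ and $|I|=2$.

\begin{lemma} \label{lem:small}
There is $\eta>0$ such that the following holds for all large enough integers $K$. Every normalized family on a basic set with $\sigma \le \eta$ satisfies $\Ex[U^K] \ge 1$.
\end{lemma}
\begin{proof}
Let $\phi_i\colon [n] \to \mathbb{R}$ satisfy $\Ex[\phi_i(y_i)] = 0$ for $i \in I$, and let $S(y) = \sum_{i \in I} \phi_i(y_i)$. We claim that $\max_P S > 0$ unless all $\phi_i$ vanish.

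Suppose that $S \le 0$ on $P$. Since $\Ex[S]=0$ and $\mu$ has full support, $S$ vanishes on $P$. If $m>n$, take a vote in which the objects other than $i$ cover all categories, and vary $y_i$. This shows that $\phi_i$ is constant. If $m=n$ and $I=\{i,j\}$ then $n \ge 3$, so for any $a,a'$ we can pick $b \notin \{a,a'\}$, and get $\phi_i(a) = -\phi_j(b) = \phi_i(a')$. In both cases every $\phi_i$ is constant, and hence zero.

By compactness and homogeneity, there is $c>0$ such that always $\max_P S \ge 2c \max_{i,a} |\phi_i(a)|$. Taking $\phi_i = u_i-1$ and using~\eqref{eq:expand}, we get $\max_P U \ge 1+c\sigma$ when $\sigma$ is small enough. Lemma~\ref{lem:power} completes the proof.
\end{proof}

We also need an inequality in the forward direction.

\begin{lemma} \label{lem:expansion}
There is $s \in (1,2)$ such that for all $i \neq j$, all $p$, and all $A,B \subseteq [n]^p$,
\[
 \Pr[x_i \in A \text{ and } x_j \in B] \le \bigl(\mu_i(A)\mu_j(B)\bigr)^{1/s}.
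\]
\end{lemma}
\begin{proof}
We show that $\Ex[g(x_i)h(x_j)] \le \|g\|_s \|h\|_s$ for all nonnegative $g,h$. It suffices to treat $p=1$. Indeed, for larger $p$ we condition on the last vote, use induction, and apply the case $p=1$ to the functions $a \mapsto \|g(\cdot,a)\|_s$ and $b \mapsto \|h(\cdot,b)\|_s$.

Let $p=1$, and normalize so that $\|g\|_2 = \|h\|_2 = 1$. The support of $(y_i,y_j)$ is a connected bipartite graph: it is complete if $m>n$, and it consists of all pairs of distinct categories if $m=n\ge 3$. Each edge has probability at least $\alpha$. Hence for some $c>0$,
\[
 \Ex[g(y_i)h(y_j)] = 1 - \tfrac12 \Ex[(g(y_i)-h(y_j))^2] \le \exp\bigl(-c(\Var g + \Var h)\bigr).
\]
Since $g \le \alpha^{-1/2}$, we have $\Ex[g^4] = 1 + \Var(g^2) \le \exp(O(\Var g))$. H\"older's inequality gives $1 = \Ex[g^2] \le \Ex[g^s]^{2/(4-s)} \Ex[g^4]^{(2-s)/(4-s)}$, and so $\|g\|_s \ge \exp(-O((2-s)\Var g))$. The same holds for $h$. It remains to take $s$ close enough to $2$.
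\end{proof}

\section{Classification aggregation}
\label{sec:classification}

For a voter $t$ and $y \in P$, let $f^{t \to y}$ be the mechanism for the other $p-1$ voters obtained by fixing $x^{(t)} = y$. We allow $p=0$, in which case all $f_i$ are constant and there are no dictators. Note that
\begin{equation} \label{eq:average}
 \err(f) = \Ex_y[\err(f^{t \to y})].
\end{equation}

\subsection{Mechanisms close to a dictator}
\label{sec:dictator}

\begin{lemma} \label{lem:local}
There is $d_0>0$ such that if $g$ is a dictator and $d(f,g) \le d_0$, then $d(f,g) = O(\err(f))$.
\end{lemma}
\begin{proof}
Let $g$ be given by the voter $k$ and the permutation $\pi$, and let $z$ denote the profile of the other voters. Let $E_{i,a} \subseteq [n]^{p-1}$ be the set of columns $z_i$ on which $f_i \neq \pi(a)$ when $x_i^{(k)} = a$. Choose $i,a$ maximizing $e = \mu_i(E_{i,a})$. Then
\[
 \alpha e \le d(f,g) \le me.
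\]

Take $y \in P$ in which $i$ is the only object in category $a$. If $x^{(k)} = y$, $z_i \in E_{i,a}$, and $z_j \notin E_{j,y_j}$ for all $j \neq i$, then the outcome leaves $\pi(a)$ empty. By Lemma~\ref{lem:expansion},
\[
 \err(f) \ge \alpha\bigl(e - (m-1)e^{2/s}\bigr).
\]
Since $2/s>1$ and $e \le d_0/\alpha$, the right-hand side is at least $\alpha e/2$ if $d_0$ is small enough.
\end{proof}

Call $f$ \emph{remote} if $d(f,g) > d_0$ for every dictator $g$. By Lemma~\ref{lem:local}, a mechanism which is not remote satisfies case (i) of Theorem~\ref{thm:main}.

\begin{lemma} \label{lem:remote}
There is $c_0 \in (0,1]$ such that if $f$ is remote and $\err(f) < c_0$, then $f^{t \to y}$ is remote for all $t$ and $y$.
\end{lemma}
\begin{proof}
Suppose that $f^{t \to y}$ is within distance $d_0$ of the dictator given by a voter $k \neq t$ and a permutation $\pi$. We write $g$ for this dictator, on any set of voters containing $k$. By~\eqref{eq:average}, $\err(f^{t \to y}) \le \err(f)/\alpha$. Hence $d(f^{t \to y},g) = O(\err(f))$ by Lemma~\ref{lem:local}.

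Fix the votes of everyone but $k$ and $t$ at random, obtaining a mechanism $h$ for two voters. The quantity $\err(h)$ has mean $\err(f)$, and is either zero or at least $\alpha^2$. The quantity $d(h^{t \to y},g)$ has mean $d(f^{t \to y},g)$, and is either zero or at least $\alpha$. So with probability $1-O(\err(f))$, both are zero.

In that case $h$ is a polymorphism, and each $h_i$ equals $\pi(x_i^{(k)})$ whenever $x_i^{(t)} = y_i$. In particular no $h_i$ is constant. By Theorem~\ref{thm:exact}, $h$ is a dictator, which can only be $g$. We conclude that $d(f,g) = O(\err(f))$. For small enough $c_0$, this contradicts the remoteness of $f$.
\end{proof}

\subsection{A polynomial bound}
\label{sec:polynomial}

Fix a category $r$ and a basic set $I$. Let $W = [n] \setminus \{r\}$ if $m>n$, and let $W = \{r\}$ if $m=n$. Define
\[
 \Pi(f) = \prod_{i \in I} \Pr[f_i \in W].
\]
This quantity vanishes on certificates. Indeed, if $m>n$ then some $f_i$ is identically $r$, and if $m=n$ then the $f_i$ are distinct constants.

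\begin{lemma} \label{lem:polynomial}
There is a constant $K$ such that every remote mechanism satisfies $\err(f) \ge c_0 \Pi(f)^K$.
\end{lemma}
\begin{proof}
Let $\eta$ be given by Lemma~\ref{lem:small}, and let $K \ge \ln(1/\alpha)/(2\alpha^2\eta^2)$ be an integer large enough for that lemma. The proof is by induction on $p$. We may assume that $\Pi(f)>0$ and $\err(f)<c_0$.

For each voter $t$, the functions
\[
 u_{i,t}(a) = \frac{\Pr[f_i \in W \mid x_i^{(t)} = a]}{\Pr[f_i \in W]} \qquad (i \in I)
\]
form a normalized family, and $\Pi(f^{t \to y}) = \Pi(f) \prod_{i \in I} u_{i,t}(y_i)$. Call $t$ \emph{quiet} if $|u_{i,t}(a)-1| \le \eta$ for all $i \in I$ and $a \in [n]$.

\smallskip
\textbf{Some voter $t$ is quiet.} By Lemma~\ref{lem:remote}, the induction hypothesis applies to every $f^{t \to y}$. Using~\eqref{eq:average} and Lemma~\ref{lem:small},
\[
 \err(f) \ge c_0 \Pi(f)^K \Ex_y\Bigl[\prod_{i \in I} u_{i,t}(y_i)^K\Bigr] \ge c_0 \Pi(f)^K.
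\]

\smallskip
\textbf{No voter is quiet.} This case includes $p=0$. Let $\nu_i$ be the law of $x_i$ conditioned on $f_i \in W$. Its $t$'th marginal is $\nu_{i,t}(a) = u_{i,t}(a)\mu_i(a)$. Relative entropy with respect to a product measure is superadditive, and so
\[
 \sum_{t=1}^p \sum_{i \in I} D(\nu_{i,t} \,\|\, \mu_i) \le \sum_{i \in I} \ln \frac{1}{\Pr[f_i \in W]} = \ln \frac{1}{\Pi(f)}.
\]
For each $t$, some $\nu_{i,t}$ is at total variation distance at least $\alpha\eta$ from $\mu_i$. Pinsker's inequality therefore gives $2\alpha^2\eta^2 p \le \ln(1/\Pi(f))$.

The mechanism $f$ is not a dictator, since it is remote, and not a certificate, since $\Pi(f)>0$. By Theorem~\ref{thm:exact}, some profile has a non-surjective outcome. Hence $\err(f) \ge \alpha^p \ge \Pi(f)^K$.
\end{proof}

\begin{lemma} \label{lem:anchors}
There are constants $\theta \in (0,1]$ and $C_1$ such that if $f$ is remote, then for every category $r$ there is an object $j$ with $\Pr[f_j \neq r] \le C_1 \err(f)^\theta$.
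\end{lemma}
\begin{proof}
If $m>n$ then this follows from Lemma~\ref{lem:polynomial} with $\theta = 1/(mK)$.

If $m=n$, let $r_i$ be a most likely value of $f_i$, so that $\Pr[f_i = r_i] \ge 1/n$. Lemma~\ref{lem:polynomial} shows that for all $j \neq i$,
\[
 \Pr[f_j = r_i] \le \xi := n (\err(f)/c_0)^{1/K}.
\]
If $\xi < 1/n$ then the $r_i$ are distinct, so they exhaust $[n]$, and $\Pr[f_j \neq r_j] \le n\xi$ for all $j$. If $\xi \ge 1/n$ then $n\xi$ bounds every probability. In both cases the lemma holds with $\theta = 1/K$.
\end{proof}

\subsection{The sharp bound}
\label{sec:sharp}

Fix an admissible vector $(q_1,\dots,q_m)$, and define
\[
 H(a) = 2a - 1 + (1-a)^{3/2} \qquad (0 \le a \le 1).
\]
We have $H(0)=0$, $H(1)=1$, $1/2 \le H' \le 2$, and $H''(a) = \frac34 (1-a)^{-1/2}$ for $a<1$. In particular, $H$ is convex and $a/2 \le H(a) \le a$.

The next lemma describes the effect of fixing one vote.

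\begin{lemma} \label{lem:step}
There is $\beta_0 \in (0,1/2)$ for which the following holds. For $i \in [m]$, let $a'_i \in [0,1]$ be a function of $y_i$ with mean $a_i>0$. Suppose that $a_j \ge 1-\beta$ for all $j$ in a set $J$ of $n-1$ objects, where $0 < \beta \le \beta_0$. Then the random variable
\[
 R = \prod_{i=1}^m \left(\frac{H(a'_i)}{H(a_i)}\right)^{q_i}
\]
satisfies $0 \le R = O(1)$ and
\[
 \Ex[R] \ge 1 - O(\sqrt\beta) \, \Ex[(R-1)^2].
\]
\end{lemma}
\begin{proof}
Write $R = UV$, where $U$ is the product over $i \notin J$ and $V$ is the product over $J$. Since $a'_i \le a_i/\alpha$, every ratio $H(a'_i)/H(a_i)$ is at most $2/\alpha$. Thus $U$, $V$ and $R$ are $O(1)$.

\smallskip
\textbf{The objects outside $J$.} By convexity of $H$, every ratio has mean at least $1$. There are $\ell$ objects outside $J$, and so admissibility gives $\Ex[U] \ge 1$.

\smallskip
\textbf{The objects in $J$.} For $j \in J$ we have $1-a'_j \le (1-a_j)/\alpha$, and so $a_j$ and $a'_j$ lie in the interval $T = [1-\beta/\alpha,1]$. If $\beta_0 \le \alpha/2$ then $1/4 \le H \le 1$ on $T$. For small enough $\beta_0$, in the interior of $T$ we get
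\[
 (\ln H)'' = \frac{H''}{H} - \left(\frac{H'}{H}\right)^2 \ge \frac34 \sqrt{\alpha/\beta} - 64 \ge M, \qquad \text{where } M = \frac12 \sqrt{\alpha/\beta}.
\]
Let $v^2 = \sum_{j \in J} \Var(a'_j)$. Applying Jensen's inequality to the convex function $\ln H(a) - Ma^2/2$, and using $q_j \ge 1$,
\[
 \Ex[V] \ge 1 + \Ex[\ln V] \ge 1 + \frac{M}{2} v^2.
\]
Moreover, $V$ is an $O(1)$-Lipschitz function of $(a'_j)_{j \in J}$ which equals $1$ at $(a_j)_{j \in J}$. Hence $\|V-1\|_2 = O(v)$.

\smallskip
\textbf{The correlation.} Let $\tau = \|R-1\|_2$. We have the identity
\[
 R - 1 = (U-1) + (V-1) + (R-1)(V-1) - U(V-1)^2.
\]
Taking expectations and using Cauchy--Schwarz,
\[
 \Ex[R] - 1 \ge \frac{M}{2} v^2 - O(\tau v) - O(v^2).
\]
If $\beta_0$ is small enough then the right-hand side is at least $\frac{M}{4} v^2 - O(\tau v)$. Minimizing over $v$, this is at least $-O(\tau^2/M)$, as required.
\end{proof}

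The loss in Lemma~\ref{lem:step} could accumulate over many voters. We absorb it by applying a slightly convex function to the potential. Fix a category $r$, let $\gamma = \theta/2$ with $\theta$ as in Lemma~\ref{lem:anchors}, and define
\[
 \Psi(f) = \prod_{i=1}^m H(\Pr[f_i \neq r])^{q_i}, \qquad G(z) = z + z^{1+\gamma}.
\]

\begin{lemma} \label{lem:sharp}
There is $c>0$ such that every remote mechanism satisfies $\err(f) \ge c\,G(\Psi(f))$.
\end{lemma}
\begin{proof}
We choose $c$ small enough in the course of the proof. No other constant depends on it. Let $f$ be a counterexample with $p$ minimal, and write $\Psi = \Psi(f)$. Then $0 < \Psi \le 1$ and $\err(f) < 2c\Psi$.

Let $\beta = C_1(2c\Psi)^\theta$, which is at most $\beta_0$ when $c$ is small. By Lemma~\ref{lem:anchors}, for every category $b$ there is an object $j_b$ with $\Pr[f_{j_b} \neq b] \le \beta$. These objects are distinct, since $\beta<1/2$. The set $J = \{j_b : b \neq r\}$ thus consists of $n-1$ objects, each satisfying $\Pr[f_j \neq r] \ge 1-\beta$. Also $p \ge 1$, since otherwise $f_{j_r}$ would be identically $r$, and $\Psi$ would vanish.

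Apply Lemma~\ref{lem:step} with $a'_i = \Pr[f_i^{p \to y} \neq r]$, so that $\Psi(f^{p \to y}) = \Psi R$. If $2c \le c_0$ then all $f^{p \to y}$ are remote, by Lemma~\ref{lem:remote}. The minimality of $p$ and~\eqref{eq:average} give
\[
 \err(f) \ge c \Ex[G(\Psi R)].
\]
We obtain a contradiction by showing that $\Ex[G(\Psi R)] \ge G(\Psi)$.

The variable $R$ takes values in a fixed bounded interval, on which $z^{1+\gamma}$ is strongly convex. So for some constant $c_1>0$,
\[
 R^{1+\gamma} \ge 1 + (1+\gamma)(R-1) + c_1(R-1)^2.
\]
Put $\tau^2 = \Ex[(R-1)^2]$. Using Lemma~\ref{lem:step} and $\sqrt\beta = O(c^\gamma \Psi^\gamma)$,
\begin{align*}
 \frac{\Ex[G(\Psi R)] - G(\Psi)}{\Psi}
 &\ge \bigl(1 + (1+\gamma)\Psi^\gamma\bigr)(\Ex[R]-1) + c_1 \Psi^\gamma \tau^2 \\
 &\ge \bigl(c_1 - O(c^\gamma)\bigr) \Psi^\gamma \tau^2.
\end{align*}
This is nonnegative when $c$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, forward direction]
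If $f$ is not remote then (i) holds by Lemma~\ref{lem:local}. If $f$ is remote then for every $r$, Lemma~\ref{lem:sharp} and $H(a) \ge a/2$ give
\[
 \delta \ge c\,\Psi(f) \ge c \prod_{i=1}^m \bigl(\Pr[f_i \neq r]/2\bigr)^{q_i},
\]
which is (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distance}, parts (a) and (c)]
For (a), we may assume that $\delta$ is small. Apply Theorem~\ref{thm:main} to $(q,\dots,q)$. In case (i) we are done, since $\ell q \ge 1$. In case (ii), each category $b$ has an object $j_b$ with $\Pr[f_{j_b} \neq b] < 1/2$, and these objects are distinct. Given $r$, the $n-1$ objects $j_b$ with $b \neq r$ satisfy $\Pr[f_{j_b} \neq r] > 1/2$. Hence one of the other $\ell$ objects, say $i_r$, satisfies $\Pr[f_{i_r} \neq r] = O(\delta^{1/(\ell q)})$. For small $\delta$ the objects $i_r$ are distinct. Replacing each $f_{i_r}$ by the constant $r$ gives a certificate at the required distance.

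For (c), fix a suitable admissible vector for each of the finitely many sets $S$. For each object $i$, at most one category $r$ has $\Pr[f_i \neq r] < 1/2$. So for some $r$, all objects with $\Pr[f_i \neq r] < 1/2$ lie in a set $S$ of size $\lfloor m/n \rfloor$. The vector chosen for $S$ satisfies $\prod_i \Pr[f_i \neq r]^{q_i} = \Omega(\epsilon^\kappa)$. For small enough $c$, this rules out case (ii) of Theorem~\ref{thm:main}.
\end{proof}

\subsection{Optimality}
\label{sec:optimality}

We use the mechanisms $f^A$ from the introduction. Such a mechanism has a constant function, so its distance from every dictator is at least $\alpha$. Every certificate has a function which is identically $1$. By Theorem~\ref{thm:exact}, it follows that
\begin{equation} \label{eq:far}
 d(f^A,g) \ge \alpha \min_{i \in I} \mu_i(A_i) \quad \text{for every polymorphism } g.
\end{equation}

\begin{lemma} \label{lem:sets}
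If $(q_1,\dots,q_m)$ is not admissible then there are a set $I$ of $\ell$ objects and, for each $p$, nonempty sets $A_i \subseteq [n]^p$, such that as $p \to \infty$,
\[
 \Pr[x_i \in A_i \text{ for all } i \in I] = o\Bigl(\prod_{i \in I} \mu_i(A_i)^{q_i}\Bigr).
\]
\end{lemma}
\begin{proof}
Take $I$ and $(u_i)_{i \in I}$ violating~\eqref{eq:admissible}. By continuity and homogeneity, we may assume that the $u_i$ are positive and have mean $1$. Then $\rho = \Ex[\prod_{i \in I} u_i(y_i)^{q_i}]$ is less than $1$.

The function $U_i(x_i) = \prod_{t=1}^p u_i(x_i^{(t)})$ has mean $1$, and takes at most $(p+1)^n$ values. So one of its level sets $A_i = \{U_i = \lambda_i\}$ satisfies $\lambda_i \mu_i(A_i) \ge (p+1)^{-n}$. Since $\Ex[\prod_{i \in I} U_i^{q_i}] = \rho^p$,
\[
 \Pr[x_i \in A_i \text{ for all } i \in I] \le \rho^p \prod_{i \in I} \lambda_i^{-q_i} \le \rho^p (p+1)^{O(1)} \prod_{i \in I} \mu_i(A_i)^{q_i}. \qedhere
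\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, converse direction]
Take the sets given by Lemma~\ref{lem:sets}, and let $\delta = \err(f^A)$. By~\eqref{eq:example},
\[
 \delta = o\Bigl(\prod_{i \in I} \mu_i(A_i)^{q_i}\Bigr) = o\Bigl(\prod_{i=1}^m \Pr[f^A_i \neq 1]^{q_i}\Bigr).
\]
So for any fixed $C$, case (ii) fails for large $p$. Case (i) fails as well, since $\delta \to 0$ while the distance from every dictator is at least $\alpha$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distance}, part (b)]
Let $0<q'<q$. Apply Lemma~\ref{lem:sets} to $(q',\dots,q')$, and put $\epsilon = \prod_{i \in I} \mu_i(A_i)$. Then $\err(f^A) = o(\epsilon^{q'})$, while by~\eqref{eq:far} the distance of $f^A$ from every polymorphism is at least $\alpha\epsilon$. So no exponent larger than $1/q$ is possible. This also settles the case $m=n$.

Suppose that $\mu$ is invariant under permuting the objects. Identify $I$ with $\mathbb{Z}_\ell$, take $\ell$ blocks of $p$ voters each, and let
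\[
 B_i = A_i \times A_{i+1} \times \cdots \times A_{i+\ell-1}.
\]
By symmetry, each $B_i$ has measure $\epsilon$, and $\err(f^B) = \err(f^A)^\ell = o(\epsilon^{\ell q'})$. The distance of $f^B$ from every polymorphism is again at least $\alpha\epsilon$. So no exponent larger than $1/(\ell q)$ is possible.

Finally, let $\mu$ be arbitrary and let $\epsilon>0$ be small. Give each $i \in I$ its own block of voters, and let $A_i$ be the event that the whole block puts $i$ in category $1$. We can choose the block sizes so that $\alpha\epsilon \le \mu_i(A_i) \le \epsilon$. These events are independent, so $\err(f^A) \le \epsilon^\ell$, while the distance is at least $\alpha^2\epsilon$. So no exponent larger than $1/\ell$ is possible.
\end{proof}

\section{Flexible predicates}
\label{sec:flexible}

In this section we prove Theorem~\ref{thm:flexible}. The idea is to embed an unsatisfiable chain of $N \approx 4^w$ implications in the polymorphism condition. Each link is addressed by $2w$ voters, and so is visible with probability $2^{-O(w)}$. The approximate polymorphism halves the probability of ``true'' at each link, and so it meets the contradiction only with probability $2^{-N}$.

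\subsection{The predicate}

Let $E \subseteq \{0,1\}^3$ consist of the triples whose weight is not $2$. If two entries of a triple in $E$ equal $1$ then so does the third. Also, $E$ is closed under coordinatewise conjunction. An element of $P$ has three components, which are chosen independently of each other:
\begin{itemize}
\item An \emph{address}: $a,L,U \in \{0,1\}^3$ with $L \le a \le U$ coordinatewise. There are $64$ choices.
\item A \emph{work component}: $b \in E$ and $z \in \{0,1\}$, where $z=1$ implies $b = 111$. There are $6$ choices, and $3$ of them have $b_1 = 1$.
\item An \emph{output}: $v \in \{0,1\}^3$, $o \in \{\mathsf{idle},\mathsf{start},\mathsf{step},\mathsf{stop}\}$ and $e \in \{0,1\}$. If $e=1$ then we require
\[
 o = \mathsf{start} \Rightarrow v = 111, \qquad o = \mathsf{step} \Rightarrow v \in E, \qquad o = \mathsf{stop} \Rightarrow v_1 = 0.
\]
\end{itemize}
For $i \in \{1,2,3\}$, the $i$'th coordinate of the element is $(a_i,b_i,v_i)$. The fourth coordinate is $(L,z,o)$, and the fifth is $(U,e)$. We pad each coordinate with unconstrained bits, so that all five alphabets become $\Sigma = \{0,1\}^6$.

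The predicate is flexible. Any one of the first three coordinates can be changed freely if $L=b=000$, $U=111$ and $z=e=0$. The fourth can be changed freely if $a=U=b=111$ and $e=0$. The fifth can be changed freely if $a=L=000$ and $o=\mathsf{idle}$.

\subsection{The approximate polymorphism}

Let $s_1,\dots,s_N$ be the strings in $\{0,1\}^{2w}$ of weight $w$. Thus $N = \binom{2w}{w} \ge \max(2^w,2w)$. We use $p=N$ voters. Given a profile, let $\hat a_i,\hat L_i,\hat U_i \in \{0,1\}^{2w}$ list the bits $a_i,L_i,U_i$ of the first $2w$ voters. A \emph{link} is a triple $(j_1,j_2,j_3) \in [N]^3$ whose entries differ by at most $1$, and its \emph{height} is its largest entry.

The functions $f_1,\dots,f_5$ set all address, work and padding bits of the outcome to zero, which is legal. They set the output as follows:
\begin{itemize}
\item For $i \le 3$, $f_i$ sets $v_i = 1$ iff $\hat a_i = s_j$ for some $j$ such that $b_i^{(1)} = \cdots = b_i^{(j)} = 1$.
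\item $f_4$ sets $o = \mathsf{idle}$, unless $(\hat L_1,\hat L_2,\hat L_3) = (s_{j_1},s_{j_2},s_{j_3})$ for a link whose height $j$ satisfies $z^{(j)} = 1$. In that case it sets $o = \mathsf{start}$ for the link $(1,1,1)$, $o = \mathsf{stop}$ for the link $(N,N,N)$, and $o = \mathsf{step}$ for all other links.
\item $f_5$ sets $e = 1$ iff $\hat U_1,\hat U_2,\hat U_3$ all have weight $w$.
\end{itemize}

\begin{lemma} \label{lem:chain-error}
The functions $f_1,\dots,f_5$ form a $2^{-N}$-approximate polymorphism of $P$.
\end{lemma}
\begin{proof}
The outcome can be illegal only if $e=1$ and $o \neq \mathsf{idle}$. In that case, let $(j_1,j_2,j_3)$ be the link read by $f_4$, and let $j$ be its height. We have $\hat L_i \le \hat a_i \le \hat U_i$, and both bounds have weight $w$, so $\hat a_i = s_{j_i}$. Also $z^{(j)} = 1$, so $b^{(j)} = 111$. Since $j_i \in \{j-1,j\}$, it follows that
\[
 v = \bigwedge_{t<j} b^{(t)}.
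\]
Hence $v \in E$, and $v=111$ if $j=1$. The only remaining violation is $o = \mathsf{stop}$ with $v_1 = 1$. This requires $b_1^{(t)} = 1$ for all $t \le N$, which has probability $2^{-N}$.
\end{proof}

\begin{lemma} \label{lem:chain-distance}
Every polymorphism $g$ of $P$ satisfies $\Pr[f_4 \neq g_4] + \Pr[f_5 \neq g_5] \ge 64^{-2w}/6$.
\end{lemma}
\begin{proof}
Suppose not. By averaging, we can fix the output and padding of every voter, and the address of every voter $t>2w$, so that the sum of the conditional probabilities is still less than $64^{-2w}/6$. The components which were not fixed remain independent and uniform.

Consider a link $(j_1,j_2,j_3)$ of height $j$. The event that $z^{(j)} = 1$ and $\hat L_i = \hat a_i = \hat U_i = s_{j_i}$ for $i=1,2,3$ has probability $64^{-2w}/6$. So it contains a profile on which $g_4=f_4$ and $g_5=f_5$.

Change $b^{(t)}$ to $111$ for every voter $t$. All votes stay in $P$, and the last two columns are unchanged. For $i \le 3$, the $i$'th column now depends only on $j_i$, and not on the rest of the link. Let $V_i(j_i)$ be the bit $v_i$ that $g_i$ outputs on this column. Since $g$ is a polymorphism, we obtain:
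\begin{enumerate}[(a)]
\item $V_1(1) = V_2(1) = V_3(1) = 1$.
\item $(V_1(j_1),V_2(j_2),V_3(j_3)) \in E$ for every link other than $(1,1,1)$ and $(N,N,N)$.
\item $V_1(N) = 0$.
\end{enumerate}
If $V_i(j-1) = 1$ for all $i$, then applying (b) to $(j,j-1,j-1)$ and its permutations gives $V_i(j) = 1$ for all $i$. Starting from (a), we reach $V_1(N) = 1$, which contradicts (c).
\end{proof}

Theorem~\ref{thm:flexible} follows from Lemmas~\ref{lem:chain-error} and~\ref{lem:chain-distance}, since $N \ge 2^w$.

\section{Discussion}
\label{sec:discussion}

Theorem~\ref{thm:main} is sharp for every distribution, but not all of its consequences are known to be. When $m>n$ and $\mu$ distinguishes between the objects, we only know that the best exponent in Corollary~\ref{cor:distance}(a) lies between $1/(\ell q)$ and $1/\max(\ell,q)$. We also do not know the best exponent in Corollary~\ref{cor:distance}(c) for general $m>n$.

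Theorem~\ref{thm:flexible} leaves a gap between an exponential and a tower for general flexible predicates. It says nothing about predicates over $\{0,1\}$, for which a polynomial bound may still hold. The conjecture of Alekseev and Filmus~\cite{AF} that flexibility can be dropped from their qualitative theorem is not settled here, although Corollary~\ref{cor:distance} confirms it for $\Surj_{n,n}$, $n \ge 3$, under every full support distribution.

\begin{thebibliography}{99}

\bibitem{AG} R.~Ahlswede and P.~G\'acs. Spreading of sets in product spaces and hypercontraction of the Markov operator. \emph{Ann. Probab.} 4, 1976.

\bibitem{AF} Y.~Alekseev and Y.~Filmus. Approximate polymorphisms of predicates. arXiv:2506.12155, 2025.

\bibitem{Arrow} K.~J. Arrow. A difficulty in the concept of social welfare. \emph{J. Political Economy} 58, 1950.

\bibitem{Borell} C.~Borell. Positivity improving operators and hypercontractivity. \emph{Math. Z.} 180, 1982.

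\bibitem{CHOS} O.~Cailloux, M.~Hervouin, A.~I. Ozkes, and M.~R. Sanver. Classification aggregation without unanimity. \emph{Math. Social Sci.} 128, 2024.

\bibitem{FF} D.~Falik and E.~Friedgut. Between Arrow and Gibbard--Satterthwaite; a representation theoretic approach. \emph{Israel J. Math.} 201, 2014.

\bibitem{Filmus} Y.~Filmus. Classification aggregation: a quantitative impossibility theorem. arXiv:2605.17136, 2026.

\bibitem{GZ} V.~Guruswami and Y.~Zhou. Tight bounds on the approximability of almost-satisfiable Horn SAT and exact hitting set. \emph{Theory of Computing} 8, 2012.

\bibitem{HHM} J.~H\k{a}z{\l}a, T.~Holenstein, and E.~Mossel. Product space models of correlation: between noise stability and additive combinatorics. \emph{Discrete Analysis}, 2018.

\bibitem{IMR} R.~Impagliazzo, C.~Moore, and A.~Russell. An entropic proof of Chang's inequality. \emph{SIAM J. Discrete Math.} 28, 2014.

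\bibitem{Kalai} G.~Kalai. A Fourier-theoretic perspective on the Condorcet paradox and Arrow's theorem. \emph{Adv. in Appl. Math.} 29, 2002.

\bibitem{KR} A.~Kasher and A.~Rubinstein. On the question ``Who is a J?'': a social choice approach. \emph{Logique et Analyse} 160, 1997.

\bibitem{Keller} N.~Keller. A tight quantitative version of Arrow's impossibility theorem. \emph{J. Eur. Math. Soc.} 14, 2012.

\bibitem{MM} F.~Maniquet and P.~Mongin. A theorem on aggregating classifications. \emph{Math. Social Sci.} 79, 2016.

\bibitem{Mossel12} E.~Mossel. A quantitative Arrow theorem. \emph{Probab. Theory Related Fields} 154, 2012.

\bibitem{Mossel17} E.~Mossel. Gaussian bounds for noise correlation of resilient functions. arXiv:1704.04745, 2017.

\bibitem{MORSS} E.~Mossel, R.~O'Donnell, O.~Regev, J.~E. Steif, and B.~Sudakov. Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami--Beckner inequality. \emph{Israel J. Math.} 154, 2006.

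\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen. On reverse hypercontractivity. \emph{Geom. Funct. Anal.} 23, 2013.

\end{thebibliography}

\end{document}
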